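\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\redge}{\mathbf{e}}
\newcommand{\gfn}{\mathbf{g}}
\newcommand{\Gfn}{\mathbf{G}}
\newcommand{\Hfn}{\mathbf{H}}
\newcommand{\acc}{\mathbf{a}_c}
\newcommand{\aed}{a_{\mathbf{e}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\KA}{K_{\mathrm{Airy}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{On the largest eigenvalue of a Hermitian matrix model with rank one external source: a proof by interpolation}
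\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorems of Baik and Wang for the largest eigenvalue of a Hermitian matrix model with a rank one external source. It covers every regular analytic potential, convex or not, with any number of intervals in the support, and every real value of the source. Interpolating the source term at the zeros of an orthogonal polynomial replaces the oscillatory integrals of the problem by a positive measure on the line. Outside the Baik--Ben Arous--P\'ech\'e window, one inequality then reduces the problem to locating the mass of this measure. Inside the window, the limit follows by dominated convergence.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Given a potential $V$ and a real number $a$, consider the probability measure
\begin{equation}\label{eq:model}
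 \mathrm{const}\cdot e^{-n\Tr(V(M)-\mathbf{A}M)}\,dM,\qquad \mathbf{A}=\diag(a,0,\dots,0),
\end{equation}
on Hermitian matrices of size $m+1$. Here $m=n-j$, and the integer $j$ stays bounded as $n\to\infty$. We study the distribution function $P(t):=\Prob(\xi_{\max}\le t)$ of the largest eigenvalue.

In the complex Wishart and Gaussian cases, Baik, Ben Arous and P\'ech\'e \cite{BBP} and P\'ech\'e \cite{Peche} found that the fluctuations of $\xi_{\max}$ change from Tracy--Widom to Gaussian as $a$ crosses a critical value. Baik and Wang \cite{BW} proved that this transition is universal for convex potentials. They also showed that for non-convex potentials $\xi_{\max}$ may jump, and determined its law at the jumps.

Their proof writes the correlation kernel as a rank one perturbation of the Christoffel--Darboux kernel; see \cite{ZJ,BK,Baik} and the recent generalization \cite{GKM}. The perturbation is defined by integrals that oscillate on the support of the equilibrium measure. These are rewritten in terms of Cauchy transforms and evaluated by steepest descent, regime by regime. For a support of one interval, Bertola, Buckingham, Lee and Pierce \cite{BBLP1,BBLP2} analyzed the transition through a $3\times3$ Riemann--Hilbert problem, which also allows a growing rank. Wang \cite{Wang} obtained the supercritical laws in all three symmetry classes, for one-interval polynomial potentials, from a contour integral for the spherical integral (see also \cite{Mo}). Bloemendal and Vir\'ag \cite{BV} treated the Gaussian and Laguerre cases by tridiagonal models.

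The purpose of this paper is to give a simpler proof of the theorems of \cite{BW}. It rests on two observations.
\begin{itemize}
\item Let $p$ be the orthonormal polynomial of degree $m$ for the weight $e^{-nV}$. The source enters through $e^{nax}$, and only modulo polynomials of degree less than $m$. Subtracting the interpolant at the zeros of $p$ leaves $u(x)p(x)$, where $u$ is \emph{positive and increasing} when $a>0$. No oscillatory integral remains.
\item Let $\sigma$ be the probability measure proportional to $up^2e^{-nV}dx$. Then $\xi_{\max}$ behaves like the maximum of two independent variables: the largest eigenvalue without source, and a sample from $\sigma$. The error obeys an explicit bound, valid for every $n$ (Proposition~\ref{prop:main}). It is negligible except in the window of \cite{BBP}.
\end{itemize}
We therefore need no Cauchy transforms of orthogonal polynomials, no steepest-descent contours and no asymptotics of the perturbed kernel. The asymptotic input concerns only the polynomials of degrees $n-1$ and $n$ for the weight $e^{-nV}$, and is the standard one \cite{DKMVZ}. No lemma of \cite{BW} is used.

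The limit laws and the objects $c(a)$, $\Gfn$, $\Hfn$, $\acc$ below are those of \cite{BW}. Interpolation at the zeros of $p$ is the classical device of Gauss quadrature \cite{Szego}. Our use of exponential variables is close to the Gaussian representation of spherical integrals in \cite{GM}. We have not found Proposition~\ref{prop:main} in the literature.

\subsection{Assumptions on the external potential}

As in \cite{BW}, $V$ is real analytic on $\R$, satisfies $V(x)/|x|\to+\infty$ as $|x|\to\infty$, and is regular in the sense of \cite{DKMVZ}. To explain the last condition, let $\Psi(x)dx$ be the equilibrium measure. Its support is a finite union of intervals, on which $2\int\log|x-y|\Psi(y)dy-V(x)$ equals a constant $\ell$. Regularity means that this function is less than $\ell$ off the support, and that $\Psi$ is positive inside each interval and vanishes like a square root at its ends. Adding a constant to $V$ does not change \eqref{eq:model}, so we take $\ell=0$.

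Let $\redge$ be the right end of the support. Define $\beta>0$ by $\Psi(x)\sim\pi^{-1}\beta^{3/2}\sqrt{\redge-x}$ as $x\uparrow\redge$, and set
\[
 \gfn(z):=\int\log(z-y)\Psi(y)dy,\qquad \phi:=\tfrac12V-\gfn,\qquad \aed:=\tfrac12V'(\redge).
\]
On $(\redge,\infty)$ we have $\phi>0$ and $\gfn''<0$, and $\gfn'$ decreases from $\gfn'(\redge)=\aed$ to $0$. Moreover $\phi(x)\sim\frac23\beta^{3/2}(x-\redge)^{3/2}$ as $x\downarrow\redge$. The scaling at the edge is given by
\[
 s:=\beta n^{2/3},\qquad t_T:=\redge+T/s .
\]
The letters $C$ and $\epsilon$ denote positive constants independent of $n$, and $f\asymp1$ means $\epsilon\le f\le C$ for large $n$.

\subsection{Statement of results: convex potentials}

Let $\KA(\xi,\eta)=\int_0^\infty\Ai(\xi+y)\Ai(\eta+y)dy$, and let $\chi_T$ be multiplication by $1_{(T,\infty)}$. Put $h_T:=(1-\chi_T\KA\chi_T)^{-1}\chi_T\Ai$ and
\[
 F_0(T):=\det(1-\chi_T\KA\chi_T),\qquad F_1(T;\alpha):=F_0(T)\bigl(1-\langle C_\alpha,h_T\rangle\bigr).
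\]
Here $C_\alpha(\xi):=\frac1{2\pi}\int e^{iz^3/3+i\xi z}\frac{dz}{\alpha+iz}$, on a contour from $\infty e^{5\pi i/6}$ to $\infty e^{\pi i/6}$ passing below the pole. Moving the contour across the pole gives
\begin{equation}\label{eq:C}
 C_{-\alpha}(\xi)=e^{\alpha\xi-\alpha^3/3}-\int_0^\infty e^{-\alpha y}\Ai(\xi+y)dy .
\end{equation}

\begin{thm}[convex potential]\label{thm:convex}
Suppose that $V$ is convex on $(\redge,\infty)$. For each $T\in\R$, the following hold as $n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item If $a<\aed$, then $P(t_T)\to F_0(T)$.
\item If $a=\aed+\beta\alpha n^{-1/3}$, then $P(t_T)\to F_1(T;-\alpha)$, uniformly for $\alpha$ in compact subsets of $\R$.
\item If $a>\aed$ and $x_1$ is the maximizer of $\gfn(x)-V(x)+ax$ on $(\redge,\infty)$, then
\[
 P\Bigl(x_1+\frac{T}{\sqrt{n(V''(x_1)-\gfn''(x_1))}}\Bigr)\to\frac1{\sqrt{2\pi}}\int_{-\infty}^Te^{-\xi^2/2}d\xi .
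\]
\end{enumerate}
\end{thm}

\subsection{The critical value and competing maxima}

For $a>0$ and $x\ge\redge$, set
\[
 \Gfn(x;a):=\gfn(x)-V(x)+ax,\qquad \Hfn(x;a):=-\gfn(x)+ax .
\]
Since $\Hfn-\Gfn=2\phi$, the two functions agree at $\redge$ and $\Gfn<\Hfn$ beyond it. Let $c(a)$ be the minimizer of the strictly convex function $\Hfn$. Thus $c(a)>\redge$ and $\gfn'(c(a))=a$ if $a<\aed$, and $c(a)=\redge$ otherwise. Define
\[
 \Gfn_{\max}(a):=\max_{x\ge c(a)}\Gfn(x;a),\qquad \Delta(a):=\Gfn_{\max}(a)-\Hfn(c(a);a),
\]
and the critical value $\acc:=\inf\{a>0:\Delta(a)>0\}$.

\begin{lemma}\label{lem:crit}
We have $0<\acc\le\aed$, and $\Delta(a)$ has the sign of $a-\acc$.
\end{lemma}

\begin{proof}
The function $\Delta$ is continuous, and $\Delta(\aed)\ge0$. It is positive for $a>\aed$, since then $\Gfn'(\redge;a)>0$. As $a\downarrow0$ we have $c(a)\to\infty$, and for $x\ge c(a)>0$ we have $\Gfn(x;a)-\Hfn(c(a);a)\le2\gfn(x)-V(x)+ax$. Hence $\Delta(a)<0$ for small $a$. Finally, if $a<a'\le\aed$ and $\Gfn_{\max}(a)$ is attained at $x\ge c(a)$, then
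\[
 \Delta(a')>\Gfn(x;a')-\Hfn(c(a);a')=\Delta(a)+(a'-a)(x-c(a))\ge\Delta(a).\qedhere
\]
\end{proof}

Fix $a_*\ge\acc$, and let $x_1<\dots<x_r$ be the points of $(c(a_*),\infty)$ where $\Gfn(\cdot\,;a_*)=\Gfn_{\max}(a_*)$. Unless $a_*=\acc=\aed$, we have $\Gfn(c(a_*);a_*)<\Gfn_{\max}(a_*)$, and so $r\ge1$. In the exceptional case $r$ may be $0$, and
\begin{equation}\label{eq:Gedge}
 \Gfn(x;\aed)-\Gfn(\redge;\aed)=-\phi(x)+O((x-\redge)^2)\le-\epsilon(x-\redge)^{3/2}\quad\text{for $x\ge\redge$ near $\redge$.}
\end{equation}
In both cases $r$ is finite by analyticity. The secondary critical values of \cite{BW} are the $a_*>\acc$ with $r\ge2$.

Let $2k_i$ be the order of the first non-vanishing derivative of $\Gfn(\cdot\,;a_*)$ at $x_i$, and set
\[
 \omega_i:=\bigl(-n\Gfn^{(2k_i)}(x_i;a_*)\bigr)^{-1/(2k_i)},\quad
 \nu_k:=\int_\R e^{-\xi^{2k}/(2k)!}d\xi,\quad
 \N_k(T):=\frac1{\nu_k}\int_{-\infty}^Te^{-\xi^{2k}/(2k)!}d\xi .
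\]
In particular $\N_1$ is the standard normal distribution function.

\subsection{Statement of results: non-convex potentials}

In the next three theorems no convexity is assumed, $T\in\R$ is fixed, and $n\to\infty$.

\begin{thm}[away from critical values]\label{thm:away}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $a<\acc$, then $P(t_T)\to F_0(T)$.
\item If $a=a_*>\acc$ and $r=1$, then $P(x_1+T\omega_1)\to\N_{k_1}(T)$.
\end{enumerate}
\end{thm}

\begin{thm}[continuous transition]\label{thm:bbp}
Suppose that $a_*=\acc=\aed$, and let $a=\aed+\beta\alpha n^{-1/3}$. Then $P(t_T)\to F_1(T;-\alpha)$, uniformly for $\alpha$ in compact subsets of $\R$ if $r=0$, and of $(-\infty,0)$ if $r\ge1$.
\end{thm}

The remaining cases involve the probabilities of the competing locations. Let $p_k$ be the orthonormal polynomials for $w:=e^{-nV}$, with positive leading coefficients, and let $\psi_k:=p_k\sqrt w$. Write $p:=p_m$ and $\psi:=\psi_m$, and define the amplitudes
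\[
 \M(x):=p(x)e^{-n\gfn(x)},\qquad \B:=\frac{\psi(\redge)}{n^{1/6}\Ai(0)},\qquad
 \kappa:=\int_{-\infty}^{(\redge+c)/2}\frac{\psi(x)^2}{c-x}dx ,
\]
where $c:=c(a_*)$, and $\kappa$ is used only if $c>\redge$. We will see that $\M(x)\asymp1$ for $x>\redge$, and that $\B\asymp1$ and $\kappa\asymp1$. Set $W_i:=\nu_{k_i}\omega_i\M(x_i)e^{n\Gfn(x_i;a)}$ for $1\le i\le r$. Set $W_0:=0$ if $a_*>\acc$, and otherwise
\begin{equation}\label{eq:W0}
 W_0:=\frac{\kappa\,e^{n\Hfn(c;a)}}{\M(c)\sqrt{2\pi n\Hfn''(c)}}\quad\text{if }a_*<\aed,\qquad
 W_0:=\frac{\B\,e^{n\Hfn(\redge;a)}}{\beta\sqrt n}\quad\text{if }a_*=\aed .
\end{equation}

\begin{thm}[jumps]\label{thm:jump}
Suppose that $a_*\ge\acc$, $r\ge1$ and $a=a_*+O(n^{-1}\log n)$. Let $\pi_i:=W_i/(W_0+\dots+W_r)$. Then
\begin{align}
 P(t_T)&=\pi_0F(T)+o(1),\label{eq:jump0}\\
 P(x_i+T\omega_i)&=\pi_0+\dots+\pi_{i-1}+\pi_i\,\N_{k_i}(T)+o(1),\qquad 1\le i\le r,\label{eq:jumpi}
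\end{align}
where $F=F_1(\cdot\,;0)$ if $a_*=\acc=\aed$, and $F=F_0$ otherwise.
\end{thm}

Theorem~\ref{thm:away}(b) is a special case of Theorem~\ref{thm:jump}. Theorem~\ref{thm:convex} follows from Theorems~\ref{thm:away} and~\ref{thm:bbp}. Indeed, if $V$ is convex on $(\redge,\infty)$, then $\Gfn''<0$ there. For $a\le\aed$ the function $\Gfn$ is then strictly decreasing, so $\acc=\aed$ and $r=0$ at $\acc$. For $a>\aed$ we get $r=k_1=1$.

\begin{rmk}
Theorem~\ref{thm:jump} contains Theorems 1.3(b), 1.4, 1.5(b) and 1.6 of \cite{BW}, and the exceptional cases described there. To see this, let $a=a_*-qn^{-1}\log n+\alpha/n$, and put $x_0:=c$ and $k_0:=1$. Each non-zero weight has the form
\[
 W_i=e^{n\Gfn_{\max}(a_*)}\,n^{-1/(2k_i)-qx_i}\,e^{\alpha x_i}A_{i,n},\qquad A_{i,n}\asymp1\ \text{independent of }\alpha .
\]
The powers of $n$ agree if $q=0$ and all $k_i=1$. They also agree if $a_*>\acc$, $r=2$, $k_1=1$ and $q=(\frac12-\frac1{2k_2})/(x_2-x_1)$. In these cases, if two or more locations compete, their probabilities stay in a compact subset of $(0,1)$ for bounded $\alpha$. The probability of the leftmost location decreases from $1$ to $0$ as $\alpha$ runs through $\R$.

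In \cite{BW} the weights are written with the leading terms $\M_{j,n}$, $\B_{j,n}(\redge)$ and $-i\tilde\M_{j,n}(c)$ of $\M$, $\B$ and $\kappa/(2\pi\M(c))$. This changes the $\pi_i$ by $o(1)$. The theta function formulas for those leading terms concern the model without source, and we neither use nor rederive them.
\end{rmk}

Section~\ref{sec:outline} contains the basic inequality and the analysis away from the edge. Sections~\ref{sec:sub}, \ref{sec:super} and~\ref{sec:crit} treat the three regimes of $a$. Section~\ref{sec:op} supplies the facts about the model without source.

\section{Outline of the proof and basic estimates}\label{sec:outline}

Put $\theta:=na$. Let $K_k$ be the orthogonal projection of $L^2(\R)$ onto the span of $\psi_0,\dots,\psi_{k-1}$, and let $\chi$ be multiplication by $1_{(t,\infty)}$. Then
\[
 D_k(t):=\det(1-\chi K_k\chi)=\det\Bigl[\int_{-\infty}^t\psi_i\psi_l\,dx\Bigr]_{i,l=0}^{k-1}\in(0,1]
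\]
is the distribution function of the largest eigenvalue in size $k$ without source. We write $K:=K_m$ and $D:=D_m$.

\subsection{Interpolation}

The squared moduli of a row of a Haar unitary matrix are uniformly distributed on the simplex. Hence the eigenvalues of \eqref{eq:model} have density proportional to $I(\lambda)\prod_{i<l}(\lambda_i-\lambda_l)^2\prod_iw(\lambda_i)$, where
\begin{equation}\label{eq:I}
 I(\lambda):=\int_{y_k\ge0,\ y_1+\dots+y_m\le1}\exp\Bigl(\theta\lambda_{m+1}+\theta\sum_{k=1}^my_k(\lambda_k-\lambda_{m+1})\Bigr)dy .
\end{equation}
This function increases in each variable if $\theta>0$, and decreases if $\theta<0$. By the Hermite--Genocchi formula \cite{deBoor}, $\theta^mI(\lambda)$ is the divided difference of $e^{\theta x}$ at $\lambda_1,\dots,\lambda_{m+1}$. A divided difference is a ratio of determinants, so for $\theta\neq0$ the density is proportional to
\begin{equation}\label{eq:density}
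 \det[\psi_0,\dots,\psi_{m-1},\psi]\cdot\det[\psi_0,\dots,\psi_{m-1},e^{\theta x}\sqrt w\,],
\end{equation}
where the functions are evaluated at $\lambda_1,\dots,\lambda_{m+1}$.

For the rest of this section, $a>0$. Let $\tau_1>\dots>\tau_m$ be the zeros of $p$, and let $L$ be the polynomial of degree less than $m$ that equals $e^{\theta x}$ at these points. Define
\[
 u(x):=\frac{e^{\theta x}-L(x)}{p(x)} .
\]

\begin{lemma}\label{lem:u}
The function $u$ is positive and increasing on $\R$. With $E_1,\dots,E_m$ independent standard exponential variables,
\begin{align}
 u(x)&=\frac{e^{\theta x}}{p(x)}\,\Prob(S_x\le\theta),\qquad S_x:=\sum_{k=1}^m\frac{E_k}{x-\tau_k},&&\text{for }x>\tau_1,\label{eq:prob}\\
 u(x)&=\frac1{2\pi i}\int_{y+i\R}\frac{e^{\theta z}\,dz}{(z-x)p(z)}&&\text{for }y>\max(x,\tau_1).\label{eq:line}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma$ be the leading coefficient of $p$. By Newton's remainder formula, $\gamma u(x)$ is the divided difference of the exponential at $\tau_1,\dots,\tau_m,x$. Thus $\gamma u(x)=\theta^mI(\tau_1,\dots,\tau_m,x)$, which is positive and increasing. The substitution $E_k=\theta y_k(x-\tau_k)$ in \eqref{eq:I} gives \eqref{eq:prob}. Closing the contour to the left and summing the residues gives \eqref{eq:line}.
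\end{proof}

Define
\[
 Z:=\int_\R u\psi^2dx,\qquad \sigma(dx):=Z^{-1}u\psi^2dx,\qquad h:=(1-\chi K\chi)^{-1}\chi\psi .
\]

\begin{prop}\label{prop:main}
For every $t\in\R$,
\begin{gather}
 P(t)=\frac{D(t)}Z\int_{-\infty}^tu\psi\,(\psi+Kh)\,dx,\label{eq:exact}\\
 \bigl|P(t)-D(t)\,\sigma(-\infty,t]\bigr|^2\le(1-D(t))\,\frac{u(t)}Z\int_t^\infty\psi^2dx\le1-D(t).\label{eq:ineq}
\end{gather}
\end{prop}

\begin{proof}
By column operations, we may replace the last functions in the two determinants of \eqref{eq:density} by $\psi+Kh$ and $u\psi$. We have $\chi(\psi+Kh)=h$ and $K\psi=0$, so
\begin{equation}\label{eq:orth}
 K(1-\chi)(\psi+Kh)=Kh-Kh=0 .
\end{equation}
That is, $\psi+Kh$ is orthogonal to $\psi_0,\dots,\psi_{m-1}$ on $(-\infty,t]$. By Andr\'eief's identity, the integral of \eqref{eq:density} over $(-\infty,t]^{m+1}$ is $(m+1)!$ times the determinant of the inner products on $(-\infty,t]$. This determinant is block triangular and equals $D(t)\int_{-\infty}^tu\psi(\psi+Kh)dx$. For $t=\infty$ it equals $Z$. This proves \eqref{eq:exact}.

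Let $\varrho:=\|\chi K\chi\|$. The eigenvalues of $\chi K\chi$ lie in $[0,1)$, so $D(t)\le1-\varrho$. Therefore
\[
 \|Kh\|^2=\langle h,\chi K\chi h\rangle\le\frac{\varrho}{(1-\varrho)^2}\|\chi\psi\|^2\le\frac{1-D(t)}{D(t)^2}\|\chi\psi\|^2 .
\]
Since $u$ is positive and increasing, $\int_{-\infty}^tu^2\psi^2dx\le u(t)Z$ and $u(t)\|\chi\psi\|^2\le Z$. Now \eqref{eq:ineq} follows from \eqref{eq:exact} by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The model without source}

Throughout, $\xi$ and $x$ are related by $x=\redge+\xi/s$. Set
\[
 \hat\psi(\xi):=\frac{\psi(x)}{\B n^{1/6}},\qquad \hat K_k(\xi,\eta):=\frac1sK_k\Bigl(\redge+\frac\xi s,\redge+\frac\eta s\Bigr),\qquad \hat K:=\hat K_m .
\]
The following facts do not involve $a$. They are deduced from \cite{DKMVZ} in Section~\ref{sec:op}.

\begin{prop}\label{prop:op}
For bounded $j$ and large $n$, the following hold.
\begin{enumerate}[label=(\alph*)]
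\item The zeros of $p$ lie in $(-C,\redge)$, and $|p(x)|\le(C|x|)^{2n}$ for $|x|\ge2$.
\item On compact subsets of $(\redge,\infty)$ we have $\M\asymp1$ and $\M',\M''=O(1)$.
\item We have $\B\asymp1$, and $\hat\psi\to\Ai$ locally uniformly on $\C$. For some $\delta_0>0$,
\[
 |\hat\psi(\xi)|\le C(1+|\xi|)^{-1/4}\ \text{ on }[-\delta_0s,0],\qquad |\hat\psi(\xi)|\le Ce^{-n\phi(x)}\ \text{ on }[0,\delta_0s].
\]
\item For each $T$, $\chi_T\hat K\chi_T\to\chi_T\KA\chi_T$ in trace norm.
\end{enumerate}
\end{prop}

Note that $\psi=\M e^{-n\phi}$ on $(\redge,\infty)$. By (a), (b) and the growth of $V$, the mass of $\psi^2dx$ outside $[-R,\redge+\delta]$ is exponentially small, for a large fixed $R$ and any $\delta>0$. In particular $\kappa\asymp1$. Together with (c) and (d), this gives
\begin{equation}\label{eq:null}
 \hat\psi\to\Ai\ \text{ in }L^2(T,\infty),\qquad \int_{t_T}^\infty\psi^2dx=O(n^{-1/3}),\qquad D(t_T)\to F_0(T).
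\end{equation}

\subsection{The mass to the right of $c$}

\begin{lemma}\label{lem:outer}
Let $a\to a_*>0$, and fix $b>c(a_*)$.
\begin{enumerate}[label=(\alph*)]
\item For $x>\redge$ we have $u\psi^2\le\M e^{n\Gfn(x;a)}$. The ratio of the two sides tends to $1$ uniformly for $x\ge b$.
\item $\int_b^\infty\M e^{n\Gfn(x;a)}dx\le C\exp\bigl(n\max_{x\ge b}\Gfn(x;a)\bigr)$.
\item Under the assumptions of Theorem~\ref{thm:jump}, if $b<x_1$, then
\[
 \int_b^\infty u\psi^2dx\sim\sum_{l=1}^rW_l,\qquad
 \int_{x_i+T\omega_i}^\infty u\psi^2dx\sim W_i\bigl(1-\N_{k_i}(T)\bigr)+\sum_{l>i}W_l .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:prob}, the ratio is $\Prob(S_x\le\theta)$, which increases in $x$. The variable $S_b$ has mean $p'(b)/p(b)=n\gfn'(b)+O(1)$ and variance at most $m/(b-\redge)^2$. Since $\gfn'(b)<a_*$, Chebyshev's inequality gives $\Prob(S_b\le\theta)\to1$.

(b) The integrand is $e^{\theta x}pw$. By Proposition~\ref{prop:op}(a) and the growth of $V$, its integral over $[R,\infty)$ is below any prescribed exponential $e^{-Cn}$ if $R$ is large. On $[b,R]$, $\M$ is bounded.

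(c) This is Laplace's method, applied to (a). For $x=x_i+y\omega_i$ near $x_i$,
\[
 n\bigl(\Gfn(x;a)-\Gfn(x_i;a)\bigr)=-\frac{y^{2k_i}}{(2k_i)!}\bigl(1+O(|x-x_i|)\bigr)+n(a-a_*)\omega_iy .
\]
Here $n(a-a_*)\omega_i\to0$, and $\M(x)/\M(x_i)=1+O(|x-x_i|)$. Dominated convergence gives the contribution of a small neighborhood of $x_i$. As in (b), the rest of $[b,\infty)$ contributes exponentially less than each $W_l$.
\end{proof}

Since $D$ is increasing and $F_0(\infty)=1$, we have $D(b)\to1$. So \eqref{eq:ineq} gives $P(t)=\sigma(-\infty,t]+o(1)$ uniformly for $t\ge b$. By part (c), formula \eqref{eq:jumpi} is therefore a consequence of
\begin{equation}\label{eq:goal}
 Z\sim W_0+W_1+\dots+W_r .
\end{equation}
In each regime it remains to find the mass of $u\psi^2dx$ to the left of $b$, and to evaluate $P(t_T)$.

\section{When $a$ is subcritical or near $\acc<\frac12V'(\redge)$}\label{sec:sub}

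\subsection{Proof of Theorems~\ref{thm:away}(a) and~\ref{thm:jump} for a positive source}

Let $0<a_*\le\acc$ with $a_*<\aed$, and let $a=a_*+O(n^{-1}\log n)$. Put $c=c(a_*)$ and define $W_0$ by the first formula in \eqref{eq:W0}. Since $c>\redge$, we can fix $\delta\in(0,(c-\redge)/2)$ such that $\Gfn(\cdot\,;a_*)<\Hfn(c;a_*)$ on $[c-\delta,c+\delta]$. Take $b=c+\delta$.

\begin{lemma}\label{lem:sub}
Uniformly for $x\le c-\delta$,
\[
 u(x)=\frac{W_0}{\kappa}\,\frac{1+o(1)}{c-x}.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:line} put $z=c+iv/\sqrt n$. Since $e^{\theta c}/p(c)=e^{n\Hfn(c;a)}/\M(c)$,
\[
 (c-x)u(x)=\frac{e^{n\Hfn(c;a)}}{2\pi\sqrt n\,\M(c)}\int_\R\frac{c-x}{z-x}\cdot\frac{e^{\theta(z-c)}p(c)}{p(z)}\,dv .
\]
The first fraction in the integrand has modulus at most $1$, and tends to $1$ uniformly in $x$. By Proposition~\ref{prop:op},
\[
 (\log p)'(c)=\theta+O(\log n),\qquad (\log p)''(c)=-n\Hfn''(c)+O(1),
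\]
and $(\log p)'''=O(n)$ near $c$. So the second fraction tends to $e^{-\Hfn''(c)v^2/2}$. Its modulus is
\[
 \prod_{k=1}^m\Bigl(1+\frac{v^2}{n(c-\tau_k)^2}\Bigr)^{-1/2}\le\Bigl(1+\frac{v^2}{Cn}\Bigr)^{-m/2}\le\frac1{1+\epsilon v^2}.
\]
Dominated convergence completes the proof.
\end{proof}

By Lemma~\ref{lem:outer}(a), the interval $[c-\delta,b]$ has $u\psi^2$-mass $o(W_0)$. Lemma~\ref{lem:sub} and \eqref{eq:null} then give
\[
 \int_{-\infty}^bu\psi^2dx\sim W_0,\qquad \int_{t_T}^bu\psi^2dx=o(W_0),\qquad u(t_T)=O(W_0).
\]
In particular $u(t_T)/Z$ is bounded, and the middle term of \eqref{eq:ineq} is $O(n^{-1/3})$ at $t=t_T$. Hence
\[
 P(t_T)=\frac{W_0}Z\,F_0(T)+o(1).
\]
If $a=a_*<\acc$, then $\Gfn_{\max}(a)<\Hfn(c;a)$, and Lemma~\ref{lem:outer}(b) gives $Z\sim W_0$. This proves Theorem~\ref{thm:away}(a) for $a>0$. If $a_*=\acc$, then Lemma~\ref{lem:outer}(c) gives \eqref{eq:goal}. This proves Theorem~\ref{thm:jump} for $a_*=\acc<\aed$.

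\subsection{Proof of Theorem~\ref{thm:away}(a) for $a\le0$}

By \eqref{eq:null}, applied with $j$ and with $j-1$, it suffices to show that
\begin{equation}\label{eq:sandwich}
 D_{m+1}(t)\le P(t)\le D_m(t)\qquad\text{for }a\le0 .
\end{equation}
Order the eigenvalues decreasingly. Their density $f$ in the model without source satisfies $f(\lambda\vee\lambda')f(\lambda\wedge\lambda')\ge f(\lambda)f(\lambda')$, because $(x-y)^21_{x>y}$ does. By the FKG inequality for densities \cite{KR}, increasing functions of $\lambda$ are then non-negatively correlated. This property of log-gases is known; see for instance \cite[Section 2.3]{LG}.

Both $I(\lambda)$ and $1_{\lambda_1\le t}$ are decreasing, which gives the first inequality in \eqref{eq:sandwich}. For the second, integrate out $x=\lambda_{m+1}$ and substitute $v_k=y_k(\lambda_k-x)$ in \eqref{eq:I}. Relative to the model of size $m$ without source, $(\lambda_1,\dots,\lambda_m)$ has density proportional to
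\[
 \int_{-\infty}^{\lambda_m}e^{\theta x}w(x)\prod_{k=1}^m(\lambda_k-x)\int_{v_k\ge0,\ \sum_kv_k/(\lambda_k-x)\le1}e^{\theta(v_1+\dots+v_m)}\,dv\,dx .
\]
This increases in each $\lambda_k$, so the FKG inequality gives $P(t)\le D_m(t)$.

\section{When $a>\acc$}\label{sec:super}

We prove Theorem~\ref{thm:jump} for $a_*>\acc$. The position of $a_*$ relative to $\aed$ plays no role. By Lemma~\ref{lem:crit}, we can choose $b\in(c(a_*),x_1)$ with $\Hfn(b;a_*)<\Gfn_{\max}(a_*)$. Since $u$ is increasing and $\|\psi\|=1$, formula \eqref{eq:prob} gives
\[
 \int_{-\infty}^bu\psi^2dx\le u(b)\le\frac{e^{n\Hfn(b;a)}}{\M(b)}=o(W_1).
\]
With Lemma~\ref{lem:outer}(c), this proves \eqref{eq:goal} with $W_0=0$. Also $P(t_T)\le P(b)=\sigma(-\infty,b]+o(1)\to0$, which is \eqref{eq:jump0}.

\section{When $a$ is near $\acc=\frac12V'(\redge)$}\label{sec:crit}

Let $a_*=\acc=\aed$ and $a=\aed+\beta\alpha_nn^{-1/3}$ with $\alpha_n$ bounded, so that $\theta=n\aed+\alpha_ns$. Since $F_1$ is continuous in $\alpha$, we may pass to a subsequence and assume $\alpha_n\to\alpha$. Fix $\delta\in(0,\delta_0]$ so that \eqref{eq:Gedge} holds on $[\redge,b]$, where $b:=\redge+\delta$. Define $W_0$ by the second formula in \eqref{eq:W0}. We have
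\begin{equation}\label{eq:tilt}
 n\bigl(\Gfn(x;a)-\Hfn(\redge;a)\bigr)=n\bigl(\Gfn(x;\aed)-\Gfn(\redge;\aed)\bigr)+\alpha_n\xi .
\end{equation}
On $x\ge b$, this is at most $-\epsilon n$ if $r=0$, and at most $-\epsilon n^{2/3}$ if $\alpha<0$. By Lemma~\ref{lem:outer},
\begin{equation}\label{eq:far}
 \int_b^\infty u\psi^2dx\le\int_b^\infty\M e^{n\Gfn(x;a)}dx=o(W_0)\qquad\text{if $r=0$ or $\alpha<0$.}
\end{equation}

\subsection{Existence of the limit}

Put $Q:=e^{n\Hfn(\redge;a)}=e^{\theta\redge}\sqrt{w(\redge)}$ and
\[
 \hat u(\xi):=\frac{\B n^{1/6}}Q\,u(x),\qquad \hat f(\xi):=\frac{e^{\theta x}\sqrt{w(x)}}Q .
\]
Then $u\psi^2dx=W_0\,\hat u\hat\psi^2d\xi$. The limiting objects are $A_T:=\Ai+\KA h_T$ and
\[
 U_\alpha(\xi):=\frac1{2\pi i}\int_{\eta+i\R}\frac{e^{\alpha\zeta}\,d\zeta}{(\zeta-\xi)\Ai(\zeta)},\qquad \eta>\max(\xi,0).
\]

\begin{lemma}\label{lem:limit}
With $t=t_T$ in the definition of $h$,
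\begin{align*}
 \frac1{W_0}\int_{-\infty}^bu\psi^2dx&\to Y(\alpha):=\int_\R U_\alpha\Ai^2d\xi,\\
 \frac1{W_0}\int_{-\infty}^{t_T}u\psi(\psi+Kh)\,dx&\to Y_T(\alpha):=\int_{-\infty}^TU_\alpha\Ai\,A_T\,d\xi .
\end{align*}
\end{lemma}

\begin{proof}
Consider the entire function
\[
 q(\zeta):=\frac{\sqrt{w(\redge)}}{\B n^{1/6}}\,e^{-n\aed\zeta/s}\,p(\redge+\zeta/s).
\]
On compact sets, $q=\hat\psi\,e^{O(n^{-1/3})}$ by Taylor expansion of $V$, so $q\to\Ai$. Formula \eqref{eq:line} says that $\hat u$ is given by the integral defining $U_{\alpha_n}$, with $q$ in place of $\Ai$.

The zeros $\hat\tau_k=s(\tau_k-\redge)$ of $q$ are negative, and by Hurwitz's theorem $\hat\tau_1$ and $\hat\tau_2$ are bounded. Hence, for fixed $\eta>0$,
\[
 \frac{|q(\eta+iv)|}{q(\eta)}=\prod_{k=1}^m\Bigl(1+\frac{v^2}{(\eta-\hat\tau_k)^2}\Bigr)^{1/2}\ge1+\epsilon v^2 .
\]
It follows that $\hat u\to U_\alpha$ pointwise, and that $\hat u(\xi)\le C/(1+|\xi|)$ for $\xi\le\max(T,0)$.

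By Proposition~\ref{prop:op}(c), we then have $\hat u\hat\psi^2\le C(1+|\xi|)^{-3/2}$ on $[-\delta s,0]$. The integral of $\hat u\hat\psi^2$ over $\xi<-\delta s$ is at most $Cs^{-1}\|\hat\psi\|^2=O(n^{-1/3})$. On $[0,\delta s]$, formulas \eqref{eq:prob}, \eqref{eq:tilt} and \eqref{eq:Gedge} give
\begin{equation}\label{eq:dom}
 \hat u\hat\psi^2\le\hat f\hat\psi\le Ce^{n(\Gfn(x;a)-\Hfn(\redge;a))}\le Ce^{C\xi-\epsilon\xi^{3/2}} .
\end{equation}
Dominated convergence proves the first limit. It also shows that $\hat u\hat\psi^2\to U_\alpha\Ai^2$ in $L^1(-\infty,T)$. Since $\hat u$ is bounded on that half-line, the same bounds give $\hat u\hat\psi\to U_\alpha\Ai$ in $L^2(-\infty,T)$.

The second integral equals $\int_{-\infty}^T\hat u\hat\psi(\hat\psi+\hat K\hat h)d\xi$, where $\hat h:=(1-\chi_T\hat K\chi_T)^{-1}\chi_T\hat\psi$. By Proposition~\ref{prop:op}(d) and \eqref{eq:null}, $\hat h\to h_T$ in $L^2$. Thus $\hat K\hat h$ is bounded in $L^2(\R)$, and converges to $\KA h_T$ in $L^2(T',\infty)$ for every $T'$. It therefore converges weakly in $L^2(\R)$, which gives the second limit.
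\end{proof}

\subsection{Identification of the limit}

\begin{lemma}\label{lem:ident}
For all real $\alpha$, we have $Y(\alpha)=e^{\alpha^3/3}$ and $Y_T(\alpha)=e^{\alpha^3/3}\bigl(1-\langle C_{-\alpha},h_T\rangle\bigr)$.
\end{lemma}

\begin{proof}
We first check that both sides are entire in $\alpha$. For $0\le\eta\le2$ we have $|\Ai(\eta+iv)|^{-1}\le Ce^{-\epsilon|v|^{3/2}}$. Locally uniformly in $\alpha\in\C$, taking $\eta=2$ gives $|U_\alpha(\xi)|\le C/(1+|\xi|)$ for $\xi\le1$. Moving the line to $\eta=0$ gives $|U_\alpha(\xi)|\le C+|e^{\alpha\xi}|/\Ai(\xi)$ for $\xi>1$. So $Y$ and $Y_T$ are entire. The same holds for $\langle C_{-\alpha},h_T\rangle$, by \eqref{eq:C} and the superexponential decay of $h_T$. We may therefore assume $\alpha>0$.

Since $Y$ and $Y_T$ do not depend on $V$, we may compute them from $V(x)=x^2/2+\mathrm{const}$, with $\alpha_n=\alpha$. Then $r=0$ and $\hat f(\xi)=\exp(\alpha\xi-n^{-1/3}\xi^2/4)$. The difference $\hat f-\hat u\hat\psi$ is a multiple of the rescaled $L\sqrt w$, so it lies in the range of $\hat K$. By $K\psi=0$, \eqref{eq:orth} and \eqref{eq:far},
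\begin{align*}
 Y(\alpha)&=\lim\int_\R\hat f\hat\psi\,d\xi=\int_\R e^{\alpha\xi}\Ai(\xi)\,d\xi,\\
 Y_T(\alpha)&=\lim\int_{-\infty}^T\hat f(\hat\psi+\hat K\hat h)\,d\xi=\int_{-\infty}^Te^{\alpha\xi}A_T(\xi)\,d\xi .
\end{align*}
To justify the limits, use $\hat f\le e^{\alpha\xi}$ for $\xi\le0$, with the Cauchy--Schwarz inequality on $\xi<-\delta s$. For $\xi\ge0$ use \eqref{eq:dom} and \eqref{eq:far}. For the term $\hat K\hat h$ use weak convergence.

Now $\int_\R e^{\alpha\xi}\Ai(\xi+y)d\xi=e^{\alpha^3/3-\alpha y}$, which gives $Y(\alpha)$. The same formula and the definition of $\KA$ give
\[
 \int_\R e^{\alpha\xi}A_T(\xi)\,d\xi=e^{\alpha^3/3}\Bigl(1+\int_0^\infty e^{-\alpha y}\langle\Ai(\cdot+y),h_T\rangle\,dy\Bigr).
\]
On $(T,\infty)$ we have $A_T=h_T$. Subtracting $\int_T^\infty e^{\alpha\xi}h_T\,d\xi$ and using \eqref{eq:C} gives $Y_T(\alpha)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bbp} and of Theorem~\ref{thm:jump} for $a_*=\acc=\aed$}

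The two lemmas, together with \eqref{eq:exact} and \eqref{eq:null}, give
\[
 \int_{-\infty}^bu\psi^2dx\sim e^{\alpha^3/3}W_0,\qquad P(t_T)=\frac{e^{\alpha^3/3}W_0}Z\,F_1(T;-\alpha)+o(1).
\]
If $r=0$ or $\alpha<0$, then $Z\sim e^{\alpha^3/3}W_0$ by \eqref{eq:far}, and Theorem~\ref{thm:bbp} follows. If $r\ge1$ and $a=\aed+O(n^{-1}\log n)$, then $\alpha=0$, and Lemma~\ref{lem:outer}(c) gives \eqref{eq:goal}. This proves the last case of Theorem~\ref{thm:jump}.

\section{Asymptotics of orthogonal polynomials and the Christoffel--Darboux kernel}\label{sec:op}

It remains to prove Proposition~\ref{prop:op}. The function $\Phi:=(\frac32n\phi)^{2/3}$ extends analytically to a disc about $\redge$, where $\Phi(z)=s(z-\redge)(1+O(z-\redge))$. We quote the following, in the normalization $\ell=0$.

\begin{thm}[Deift, Kriecherbauer, McLaughlin, Venakides and Zhou \cite{DKMVZ}]\label{thm:dkmvz}
Let $V$ be as above and $k\in\{n-1,n\}$. The following hold for large $n$.
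\begin{enumerate}[label=(\roman*)]
\item The function $p_ke^{-n\gfn}$ is $O(1)$ on compact subsets of $\{\Re z>\redge\}$, and $p_ne^{-n\gfn}\asymp1$ on compact subsets of $(\redge,\infty)$.
\item On a fixed disc about $\redge$,
\[
 \psi_k=n^{1/6}B_k\Ai(\Phi)+n^{-1/6}\tilde B_k\Ai'(\Phi),
\]
where $B_k$ and $\tilde B_k$ are analytic, real on $\R$ and bounded uniformly in $n$. Moreover $B_n(\redge)\asymp1$.
\item $\hat K_n\to\KA$ locally uniformly on $\R^2$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) are the Plancherel--Rotach asymptotics of \cite[Sections 1 and 4]{DKMVZ}, off the support and at a regular end point. The lower bounds are uniform because the theta function factors there do not vanish on $[\redge,\infty)$, and depend on $n$ only through a point of a compact torus. Part (iii) is edge universality. It follows from those asymptotics and the Christoffel--Darboux formula; see \cite{DG} and \cite[Section 6.3]{Kuijlaars}.

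We pass from degree $n$ to degree $m$ by the recurrence
\[
 xp_k=\rho_{k+1}p_{k+1}+d_kp_k+\rho_kp_{k-1}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:op}]
We may fix $j$. Call $k$ \emph{admissible} if $|k-n|\le|j|+1$.

\emph{Upper bounds.} For $k\le2n$ we have $\|p_k\|_{L^2(-1,1)}\le C^n$. Expanding in Legendre polynomials gives $|p_k(x)|+|p_k'(x)|\le(C|x|)^{2n}$ for $|x|\ge2$. By the growth of $V$, there is a fixed $R$ such that the region $|x|\ge R$ and the boundary terms at $\pm R$ contribute $o(1)$ in the next formulas. First, $d_k=\int x\psi_k^2dx$ and $\rho_k=\int x\psi_k\psi_{k-1}dx$ are bounded. Hence so are the zeros of $p_k$, which are eigenvalues of a Jacobi matrix with these entries. Second,
\[
 \frac k{\rho_k}=\int(p_kp_{k-1})'w\,dx=n\int_{-R}^RV'\psi_k\psi_{k-1}dx+o(1)\le Cn .
\]
Thus $\rho_k\asymp1$ for $n/2\le k\le2n$.

Every admissible $p_k$ is therefore a combination of $p_n$ and $p_{n-1}$, whose coefficients are polynomials of bounded degree and size. So the upper bound in (i), and the representation in (ii) with bounded $B_k$ and $\tilde B_k$, hold for all admissible $k$. The standard bounds on $\Ai$ and $\Ai'$ show that $n^{-1/6}\psi_k$ satisfies the two inequalities in (c). They also give
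\begin{equation}\label{eq:near}
 \psi_k(x)=n^{1/6}\Ai(\Phi(x))\bigl(B_k(\redge)+O(\sqrt{x-\redge}+n^{-1/3})\bigr),\qquad \redge\le x\le\redge+\delta_0 .
\end{equation}
In particular $\int_{t_T}^\infty\psi_k^2dx=O(n^{-1/3})$, and $\int_{\redge+\delta}^\infty(1+|x|)\psi_k^2dx$ is exponentially small for each $\delta>0$.

\emph{The kernel.} By \eqref{eq:near} and the lower bounds in (i) and (ii), $p_n$ has no zero in $[\redge,\infty)$. By interlacing, each $p_k/p_n$ with $k<n$ is positive and decreasing there. Hence
\begin{equation}\label{eq:diag}
 K_n(x,x)\le K_n(\redge,\redge)\,\frac{\psi_n(x)^2}{\psi_n(\redge)^2}\le Cn^{1/3}\psi_n(x)^2,\qquad x\ge\redge .
\end{equation}
So the tail $\int_{T'}^\infty\hat K_n(\xi,\xi)d\xi$ is uniformly small for large $T'$. With (iii), this shows that $\chi_T\hat K_n\chi_T$ converges to $\chi_T\KA\chi_T$ in Hilbert--Schmidt norm, and that the traces converge. For positive operators this implies convergence in trace norm \cite[Chapter 2]{Simon}. Finally, $K_m-K_n$ is a sum of $|j|$ terms $\pm\psi_k\otimes\psi_k$, each of trace norm $O(n^{-1/3})$ on $(t_T,\infty)$. This proves (d).

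\emph{Lower bounds.} The largest zero of $p_k$ is the maximum of $\int xf^2dx$ over unit vectors $f$ in the range of $K_k$. Since $f(x)^2\le K_k(x,x)$, for each $\delta>0$ it is at most
\[
 \redge+\delta+\int_{\redge+\delta}^\infty(x-\redge)K_k(x,x)dx .
\]
For admissible $k$ the integral tends to $0$, by \eqref{eq:diag}. So for each $\delta>0$ and large $n$, all admissible $p_k$ are positive on $[\redge+\delta,\infty)$. For $|k-n|\le|j|$, the recurrence then gives $(x-d_k)p_k\ge\epsilon\,p_{k\pm1}$ there. Consequently, for any fixed $R'$,
\[
 p_m\ge\epsilon\,p_n\quad\text{on }[\redge+\delta,R'],\qquad\text{with $\epsilon$ independent of $\delta$.}
\]
This gives $\M\asymp1$, and Cauchy's estimates complete (b). Inserting \eqref{eq:near} at $x=\redge+\delta$ gives $B_m(\redge)\ge\epsilon B_n(\redge)-C\sqrt\delta-o(1)$. Taking $\delta$ small, we obtain $B_m(\redge)\asymp1$. Now \eqref{eq:near} shows that $p_m>0$ also on $[\redge,\redge+\delta]$ for small $\delta$, which completes (a). Lastly $\B=B_m(\redge)+O(n^{-1/3})$, and the representation in (ii) gives $\hat\psi\to\Ai$. This completes (c).
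\end{proof}

\end{document}
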